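\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{\bf Proposition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{dfn}{\bf Definition}
\newtheorem{cor}{\bf Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pai}[2]{\langle #1,#2\rangle}
\newcommand{\pd}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}

\title{Periodic solutions of Lagrangian systems on Lie algebroids:\\
a non-abelian Lyusternik--Fet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Lagrange's equations on a Lie algebroid have periodic solutions
with prescribed energy on a prescribed symplectic leaf. The leaf must have
compact charge and lie over a closed manifold which is not aspherical. Periodic
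solutions then exist for almost every energy above an explicit threshold and,
for Lagrangians of mechanical type, for every sufficiently large energy. This
covers Wong's equations and relative periodic orbits with arbitrary momentum
for free actions of compact groups. The proof replaces Novikov's multivalued
action by a family of non-closed 1-forms, which we study by means of
Bott--Samelson cycles.
\end{abstract}

\section{Introduction}

Weinstein \cite{Wein} observed that the Euler--Lagrange equations and their
reductions by symmetry are all instances of one set of equations on a Lie
algebroid. Mart\'{\i}nez \cite{Mar} gave these equations an intrinsic
construction. Mart\'{\i}nez, Mestdag and Sarlet \cite{MMS} extended it to affine
bundles, together with the associated Poisson structure and variational
principle. A variational principle is of most use when it produces solutions,
and the classical test is the existence of periodic ones. We take up this
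question for time-independent Lagrangians.

The phase space is now a Poisson manifold, so one should prescribe a symplectic
leaf as well as an energy. A leaf is labelled by a coadjoint orbit of the
isotropy algebra, which we call its charge. For zero charge we are back on a
cotangent bundle, where the basic result is the theorem of Lyusternik and Fet
\cite{LF}: a closed Riemannian manifold which is not aspherical has a
contractible closed geodesic. If the coadjoint orbit is a single point, the
reduced system contains a magnetic term and its action is multivalued. Novikov
\cite{Nov} introduced the Morse theory of closed 1-forms to deal with this case.
His programme was carried out by Asselle and Benedetti \cite{AB}, building on
Contreras \cite{Con}. They proved that on a closed non-aspherical manifold a
Tonelli system with a magnetic term has a contractible periodic orbit for almost
every energy above $\max_q\min_pH(q,p)$. This is the closest predecessor of the
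present paper. For other results on magnetic flows see \cite{Mer,ABM}, and for
group actions whose reduction is a magnetic flow on an orbifold see \cite{ASch}.

When the coadjoint orbit has positive dimension, the charge is a dynamical
variable. This is the usual situation for a non-abelian symmetry. It occurs for
rotating bodies with non-zero angular momentum, and for a particle in a
Yang--Mills field \cite{Wong,Wein78}. The reduced Lagrangian is then of first
order in the charge \cite{CM}, the reduced action is strongly indefinite, and
the above methods do not apply. The existence theorems known to us for
prescribed energy and momentum in this case are local ones, near equilibria or
relative equilibria \cite{Ort,GL}.

We prove the Lyusternik--Fet theorem for every leaf with compact charge. The
algebroid need not be integrable. Theorem~\ref{thm:ae} gives periodic solutions
for almost every energy above a threshold, with an estimate for the period.
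Theorem~\ref{thm:high} gives them for all large energies when the Lagrangian is
of mechanical type.

The method is as follows. Periodic solutions are zeros of 1-forms $\eta_n$ on a
space of paths, where $n$ runs through a coadjoint orbit of a compact group $G$.
These forms are not closed. We feed in a long broken geodesic of $G$ and, at
each instant, descend along the form $\eta_n$ for which $n$ is the current
velocity of that geodesic. If there are no zeros, this shortens the broken
geodesic by an arbitrarily large amount. Doing so for all members of a
Bott--Samelson cycle \cite{BS} leads to a contradiction. The treatment of short
loops and of compactness follows \cite{Con,AB}, and the use of the energy as a
parameter is a form of Struwe's argument \cite{Str}. The idea that long cycles
of paths in $G$ can stand in for the Floer theory of a coadjoint orbit was
suggested by Peterson's theorem (see \cite{LS}) and by Tamarkin's work
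\cite{Tam}. No result of these last two papers is used.

The paper is organised as follows. Section~2 describes the leaves and states the
two theorems. Section~3 reduces them to a problem on a principal bundle. The
action forms are studied in Section~4, and the Bott--Samelson cycles are recalled
in Section~5. Section~6 contains the topological estimate on which everything
rests. The theorems are proved in Sections~7 and~8, and Section~9 gives
examples.

\section{Lagrange's equations and symplectic leaves}

Let $E$ be a Lie algebroid with anchor $\rho$. All data are smooth. A function
$L$ on $E$ is a \emph{Tonelli Lagrangian} if on each fibre it is superlinear and
has positive definite Hessian. It is of \emph{mechanical type} if, in addition,
it is a polynomial of degree two on each fibre. In coordinates $(x^i,y^\alpha)$,
Lagrange's equations read
$$
\dot x^i=\rho^i_\alpha y^\alpha,\qquad
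\frac{d}{dt}\Big(\pd{L}{y^\alpha}\Big)
=\rho^i_\alpha\pd{L}{x^i}+C^\gamma_{\beta\alpha}y^\beta\pd{L}{y^\gamma}.
$$
The Legendre transformation takes them to Hamilton's equations for the energy
$H\in C^\infty(E^*)$ \cite{Wein}. The Poisson bracket on $E^*$ is determined by
$\{\hat a,\hat b\}=\widehat{[a,b]}$ and $\{\hat a,f\}=\rho(a)f$, where $\hat a$
is the linear function defined by a section $a$, and $f$ is a function on the
base.

Every solution stays over one orbit $M$ of the algebroid. We restrict $E$ to
$M$, so that $\rho$ is surjective. Let $\mathcal K=\ker\rho$ be the bundle of
isotropy algebras and $\res\colon E^*\to\mathcal K^*$ the restriction map. The
operators $[a,\cdot]$ define an action of $E$ on $\mathcal K$ and hence on
$\mathcal K^*$. The Hamiltonian vector field of $\hat a$ projects to this
action, while those of functions on $M$ span the fibres of $\res$. The
symplectic leaves over $M$ are therefore the sets
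$$
S=\res^{-1}(\mathcal C),
$$
where $\mathcal C$ is an orbit of $E$ in $\mathcal K^*$.

\begin{dfn}
The leaf $S$ has \emph{compact charge} if the manifold $\mathcal C$, and hence
$M$, is compact. In that case we put
$$
e(S)=\max_{c\in\mathcal C}\ \min_{\res(p)=c}H(p).
$$
\end{dfn}

For $k>e(S)$ the level $S\cap H^{-1}(k)$ is a sphere bundle over $\mathcal C$ on
which $\dot x\neq0$. In particular it contains no equilibria. We call a periodic
solution \emph{contractible} if its projection to $M$ is a contractible loop.
Recall that $M$ is \emph{not aspherical} if $\pi_j(M)\neq0$ for some $j\geq2$.
This holds, for instance, for every closed manifold of positive dimension with
finite fundamental group.

\begin{thm}\label{thm:ae}
Let $L$ be a Tonelli Lagrangian on a Lie algebroid $E$, and let $S\subset E^*$
be a symplectic leaf with compact charge over an orbit $M$ which is not
aspherical. Then for almost every $k>e(S)$ there is a contractible periodic
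solution in $S$ with energy $k$.

More precisely, for each compact interval $I\subset(e(S),\infty)$ there is a
constant $C$ with the following property. For every $T>0$, all $k\in I$ outside
a set of measure at most $C/T$ carry such a solution with period at most $T$.
\end{thm}

\begin{thm}\label{thm:high}
If moreover $L$ is of mechanical type, there are constants $k_0$ and $C$ such
that for every $k\geq k_0$ there is a contractible periodic solution in $S$ with
energy $k$ and period at most $Ck^{-1/2}$.
\end{thm}

\section{Reduction to a principal bundle}

Let $\pi\colon Q\to M$ be a principal $G$-bundle, $\sigma$ a closed 2-form on
$M$ and $L$ a $G$-invariant Tonelli Lagrangian on $TQ$. The equations
\begin{equation}\label{eq:EL}
\frac{d}{dt}\pd{L}{v}-\pd{L}{q}=(\pi^*\sigma)(\,\cdot\,,\dot q)
\end{equation}
define a $G$-invariant flow on $T^*Q$. It preserves the energy and the momentum
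map $J\colon T^*Q\to\g^*$, given by $\pai{J(p)}{y}=\pai{p}{y_Q}$. For each
coadjoint orbit $O$ we thus obtain a flow on $J^{-1}(O)/G$.

\begin{prop}\label{prop:model}
Let $S$ be a leaf with compact charge. After passing to a finite cover of $M$,
the system on $S$ is isomorphic to one of the above form on $J^{-1}(O)/G$, with
$G$ compact, connected and semisimple (possibly trivial). If the original
Lagrangian is of mechanical type, so is the new one.
\end{prop}

\begin{proof}
The map $\mathcal C\to M$ is a proper submersion, and the components of its
fibres are coadjoint orbits. The space of these components is a finite cover of
$M$. After pulling back to it, each fibre $\mathcal C_x$ is one compact
coadjoint orbit of $\mathcal K_x$.

Let $\zeta_x$ be the barycentre of $\mathcal C_x$ for its Liouville measure, and
let $\mathcal I_x\subset\mathcal K_x$ be the annihilator of
$\mathcal C_x-\zeta_x$. The flows of the operators $[a,\cdot]$ are transitive on
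$M$ and preserve $\mathcal C$. Hence $\zeta$ is a smooth invariant section of
$\mathcal K^*$, and $\mathcal I$ is an invariant sub-bundle. It follows that
$F=E/\mathcal I$ is a transitive Lie algebroid.

The isotropy algebra $\g_x=\mathcal K_x/\mathcal I_x$ of $F$ has the compact
coadjoint orbit $\mathcal C_x-\zeta_x$, which spans $\g_x^*$. So $\g_x$ has an
invariant inner product. A central element of $\g_x$ is constant on this orbit,
and the constant is zero because the barycentre is zero. The centre is
therefore trivial, and $\g_x$ is compact semisimple.

All derivations of $\g=\g_{x_0}$ are inner. The adjoint action consequently
identifies $F$ with the Atiyah algebroid of the bundle of isomorphisms
$\g\to\g_x$. Let $Q$ be a component of this bundle and $G=\mathrm{Aut}(\g)^0$.
Then $Q/G$ is a finite cover of $M$, and over it $F^*=T^*Q/G$. The frames in $Q$
identify all the sets $\mathcal C_x-\zeta_x$ with one orbit $O\subset\g^*$.

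Extend $\zeta$ to a section $\tilde\zeta$ of $E^*$. Invariance of $\zeta$ says
that $d\tilde\zeta(a,b)=0$ when $b$ is a section of $\mathcal K$. Hence
$d\tilde\zeta=\rho^*\sigma_0$ for a closed 2-form $\sigma_0$ on $M$. The affine
functions $a'=\hat a-\pai{\tilde\zeta}{a}$ satisfy
$$
\{a',b'\}=[a,b]'-\sigma_0(\rho(a),\rho(b)),\qquad \{a',f\}=\rho(a)f.
$$
The affine sub-bundle $\tilde\zeta+F^*$ is defined by the vanishing of $a'$ for
all sections $a$ of $\mathcal I$. By these formulas it is a Poisson submanifold
of $E^*$, and its bracket is that of $T^*Q/G$ with a magnetic term
$\sigma=\pm\sigma_0$. It contains $S$, which corresponds to $J^{-1}(O)/G$.
Finally, the restriction of $H$ to an affine sub-bundle is again Tonelli, and it
is quadratic on the fibres if $H$ is.
\end{proof}

A finite cover of $M$ is still not aspherical, and contractible periodic
solutions project to contractible periodic solutions. From now on we therefore
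work with (\ref{eq:EL}), and $L$ and $H$ are defined on $TQ$ and $T^*Q$. We
identify $\g^*$ with $\g$ by an invariant inner product, which also gives a
bi-invariant metric on $G$. We fix an invariant Riemannian metric on $Q$, with
its horizontal distribution and its quotient metric on $M$. In this model
$$
e(S)=\max_{q\in Q,\ n\in O}\ \min\{H(p)\mid p\in T_q^*Q,\ J(p)=n\}.
$$

\section{The action forms}

Fix a compact interval $I\subset(e(S),\infty)$. We may assume that $L$ has
quadratic growth, in the sense that in local coordinates
\begin{equation}\label{eq:growth}
C^{-1}|w|^2\leq\partial_v^2L(w,w)\leq C|w|^2,\qquad
|\partial_qL|\leq C(1+|v|^2).
\end{equation}
This holds for mechanical Lagrangians. In general, choose $R$ with
$H>\max I+1$ on $\{|p|\geq R\}$, and replace $H$ by
$\chi_0(|p|)H+C\psi_0(|p|^2)$ with $C$ large. Here $\chi_0$ is a cut-off which
equals $1$ on $[0,2R]$ and $0$ beyond $3R$. The function $\psi_0$ is convex,
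vanishes on $[0,R^2]$, has positive derivative beyond $R^2$, and is affine at
infinity. This changes neither $e(S)$ nor the levels with energy in $I$.

Let $Z$ be the set of pairs $z=(\gamma,\tau)$, where $\tau>0$ and
$\gamma\in H^1([0,1],Q)$ projects to a closed contractible loop in $M$. It is a
Hilbert manifold. We give it the usual $H^1$ metric, for which the sets
$\{\tau\geq\mathrm{const}>0\}$ are complete. Define $h\colon Z\to G$ by
$$
\gamma(1)=\gamma(0)\,h(z),
$$
and put $\theta=h^{-1}dh$. This is a bounded $\g$-valued 1-form on $Z$. Put also
$$
A_k(z)=\tau\int_0^1\big(L(\gamma,\dot\gamma/\tau)+k\big)\,dt,\qquad
\varsigma(\xi)=\int_0^1\sigma(\pi_*\xi,\pi_*\dot\gamma)\,dt .
$$
By (\ref{eq:growth}), $A_k$ is of class $C^1$, and weak solutions of the
equations below are smooth (see \cite{AS,AB}).

\begin{dfn}
The \emph{action form} with energy $k$ and momentum $n\in\g$ is
$$
\eta_{k,n}=dA_k+\varsigma-\pai{n}{\theta}.
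$$
\end{dfn}

By the Maurer--Cartan equation, this form is closed only when $n$ is central.

\begin{prop}\label{prop:zeros}
A point $z$ is a zero of $\eta_{k,n}$ if and only if $q(t)=\gamma(t/\tau)$
solves (\ref{eq:EL}) with energy $k$, and its momentum $p(t)$ satisfies $J(p)=n$
and $p(\tau)=p(0)h(z)$. For $n\in O$, a zero thus gives a contractible periodic
solution in $S$ with energy $k$ and period $\tau$.
\end{prop}

\begin{proof}
Variations with fixed end points give (\ref{eq:EL}). A general variation $\xi$
of $\gamma$ satisfies $\xi(1)=\xi(0)h+\theta(\xi)_Q$, so on a solution
$$
\eta_{k,n}(\xi)=\pai{p(\tau)h^{-1}-p(0)}{\xi(0)}
+\pai{J(p(\tau))-n}{\theta(\xi)} .
$$
Here $\xi(0)$ and $\theta(\xi)$ can be chosen independently. Finally,
$\eta_{k,n}(\partial_\tau)$ equals $k$ minus the mean energy of $q$.
\end{proof}

We measure the size of $z$ by the functions
$$
u(z)=\frac{\|\dot\gamma\|_{L^2}^2}{\tau^2},\qquad N(z)=\tau\,(1+u(z)).
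$$
Note that $\tau\leq N$ and $\|\dot\gamma\|_{L^2}\leq N/2$. The energy grows
quadratically with the speed, so there is $u_0>1$ such that, for all $k\in I$
and all $n$,
\begin{equation}\label{eq:fast}
u(z)\geq u_0\quad\Longrightarrow\quad
\eta_{k,n}(\partial_\tau)\leq-1\quad\text{and}\quad dN(\partial_\tau)=1-u<0 .
\end{equation}

For $q\in Q$ we use the local parametrisation
\begin{equation}\label{eq:chart}
T_{\pi(q)}M\oplus\g\ni(X,y)\longmapsto\exp_q(X^{\mathrm{hor}})\exp y
\end{equation}
of $Q$. It covers the exponential map of $M$. Applied along a smooth path, it
gives a chart of $Z$ in which the boundary condition is the linear condition
$X(0)=X(1)$.

\begin{prop}\label{prop:PS}
Let $k_i\to k$ in $I$ and $n_i\to n$. Suppose that $\tau_i$ is bounded, that
$N(z_i)$ is bounded away from zero, and that $\|\eta_{k_i,n_i}(z_i)\|\to0$. Then
a subsequence of $z_i$ converges to a zero of $\eta_{k,n}$.
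\end{prop}

\begin{proof}
By (\ref{eq:fast}) we have $u(z_i)<u_0$ for large $i$. Hence $\tau_i$ is bounded
away from zero and $\gamma_i$ is bounded in $H^1$. Along a subsequence, $\tau_i$
converges and $\gamma_i$ converges uniformly. In a chart (\ref{eq:chart}) along
a smooth path close to the limit, the $\gamma_i$ become sections $w_i$ which
converge to some $w$, uniformly and weakly in $H^1$.

Evaluate $\eta_{k_i,n_i}(z_i)$ on the bounded sequence $w_i-w$. The terms which
contain $w_i-w$ undifferentiated tend to zero; these include $\varsigma$ and
$\pai{n_i}{\theta}$. Writing $L_i$ for the integrand of the action in the chart,
we are left with
$$
\int\partial_{\dot w}L_i(t,w_i,\dot w_i)\,(\dot w_i-\dot w)\,dt\to0.
$$
The same holds with $\partial_{\dot w}L_i(t,w_i,\dot w)$ as first factor, since
that sequence converges strongly in $L^2$. Subtracting and using
(\ref{eq:growth}), we find $\dot w_i\to\dot w$ in $L^2$.
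\end{proof}

The next statement says that all the forms $\eta_{k,n}$ agree on how to shrink a
short path. This is where the condition $k>e(S)$ is used.

\begin{prop}\label{prop:short}
There are $\eps,c>0$ and a neighbourhood $\mathcal W$ of $O$ in $\g$ such that,
whenever $N(z)\leq\eps$, there is $Y\in T_zZ$ with
$$
\|Y\|\leq1,\qquad dN(Y)<0,\qquad \eta_{k,n}(Y)\leq-cN(z)
$$
for all $k\in I$ and $n\in\mathcal W$.
\end{prop}

\begin{proof}
Choose $e'$ with $e(S)<e'<\min I$. Choose $\mathcal W$ bounded and so small that
for all $q\in Q$ and $n\in\mathcal W$ there is $p\in T_q^*Q$ with $J(p)=n$ and
$H(p)\leq e'$. For such $p$ and for $k\in I$, the function
$L(q,v)-\pai{p}{v}+k$ is at least $\min I-e'>0$, and it grows quadratically in
$v$. Hence, uniformly,
\begin{equation}\label{eq:coercive}
L(q,v)-\pai{p}{v}+k\geq2c\,(1+|v|^2)
\end{equation}
for some $c>0$.

If $N(z)$ is small, write $\gamma$ as $w(t)=(X(t),y(t))$ in the parametrisation
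(\ref{eq:chart}) at $q=\gamma(0)$. Then $w(0)=0$, $X(1)=0$, $h(z)=\exp y(1)$ and
$|w|=O(N)$. Let $-Y$ be the derivative at $r=1$ of the curve $r\mapsto(rw,r\tau)$
in $Z$. We have $\|Y\|=O(N)$, $\varsigma(Y)=O(N^2)$ and $\theta(-Y)=y(1)$.
Moreover
$$
\pai{n}{y(1)}=\pai{p}{w(1)-w(0)}=\int_0^1\pai{p}{\dot w}\,dt.
$$
The velocity $\dot w/\tau$ does not change along the curve, so
(\ref{eq:growth}) gives
$$
\eta_{k,n}(-Y)=\tau\int_0^1\big(L(q,\dot w/\tau)-\pai{p}{\dot w/\tau}+k\big)\,dt
+O(N^2)\geq2cN-O(N^2).
$$
The same computation gives $dN(-Y)=N+O(N^2)$. It remains to take $\eps$ small.
\end{proof}

We decrease $\eps$ so that three further conditions hold on $\{N\leq\eps\}$. The
element $h(z)$ lies in a normal neighbourhood of $1\in G$. The loop $\pi\gamma$
stays within the convexity radius of $M$ from its initial point. The integral of
$\sigma$ over the geodesic cone on this loop is at most $1$ in absolute value.

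\section{Bott--Samelson cycles}

Let $\mathbb T\subset G$ be a maximal torus with Lie algebra $\mathfrak t$. We
regard the roots as real linear forms $\alpha$ on $\mathfrak t$, so that the
non-zero eigenvalues of $\mathrm{ad}\,\lambda$ are among the $\pm i\alpha(\lambda)$.
Call $\lambda\in\mathfrak t$ \emph{generic} if the values of the positive roots
at $\lambda$ are non-zero and have pairwise irrational ratios. The conjugates of
generic elements are dense in $\g$.

Fix a generic $\lambda$. Call $\ell>0$ \emph{admissible} if
$\alpha(\ell\lambda)\notin2\pi\Z$ for all roots. There are arbitrarily large
admissible $\ell$. Let $\Omega$ be the space of $H^1$ paths $[0,\ell]\to G$ from
$1$ to $\exp\ell\lambda$, with the energy
$\mathcal E(w)=\frac12\int|\dot w|^2$. The following result is due to Bott and
Samelson \cite{BS}. We recall the argument in the form that we need.

\begin{prop}\label{prop:BS}
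There are a closed simply connected manifold $B$, of dimension $d$ say, a smooth
map $B\to\Omega$, $b\mapsto c_b$, and a class $\omega_G\in H^d(\Omega;\Z)$ with
the following properties.
\begin{enumerate}
\item The $c_b$ are broken geodesics whose break times do not depend on $b$, and
$c_b^{-1}\dot c_b\in\Ad_G\lambda$.
\item $\omega_G$ takes the value $1$ on $[B]$, and its restriction to
$\{\mathcal E<\frac12\ell|\lambda|^2\}$ vanishes.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0<s_1<\dots<s_m<\ell$ be the times at which $\alpha(s\lambda)\in2\pi\Z$ for
some positive root, and put $s_0=0$, $s_{m+1}=\ell$. Exactly one positive root
occurs at each $s_i$, $1\leq i\leq m$. So the identity component $G_i$ of the
centraliser of $\exp s_i\lambda$ satisfies $G_i/\mathbb T\cong S^2$. The manifold
$$
B=G_m\times_{\mathbb T}\dots\times_{\mathbb T}G_1/\mathbb T
$$
is an iterated $S^2$-bundle of dimension $d=2m$. For $b=[g_m,\dots,g_1]$ put
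$$
c_b(s)=\exp\big(s\,\Ad_{g_m\cdots g_{i+1}}\lambda\big),\qquad s_i\leq s\leq s_{i+1}.
$$
This is a well-defined continuous path in $\Omega$, and it has property 1.

Since $\ell$ is admissible, $\mathcal E$ is a Morse function on $\Omega$. All its
indices are even, and the geodesic $c(s)=\exp s\lambda$ has index $2m$
\cite[\S21]{Mil}. Put $\mathcal E_0=\mathcal E(c)=\frac12\ell|\lambda|^2$. For
small $\delta>0$, the co-oriented local stable manifold of $c$ defines a class in
$$
H^d\big(\{\mathcal E\leq\mathcal E_0+\delta\},\{\mathcal E\leq\mathcal E_0-\delta\}\big).
$$
As there are no cells of odd dimension, it extends to a class $\omega_G$ on
$\Omega$ which vanishes on $\{\mathcal E<\mathcal E_0\}$.

The energy equals $\mathcal E_0$ on all of $B$. Hence $B$ meets the stable
manifold only where $c_b=c$, that is, at $b_0=[1,\dots,1]$. A tangent vector at
$b_0$ is given by elements $X_i\in\mathrm{Lie}(G_i)\cap\mathfrak t^\perp$. If the
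corresponding variation of $c$ vanishes, each sum $X_m+\dots+X_{i+1}$ commutes
with $\lambda$, so all $X_i$ vanish. The image of $T_{b_0}B$ therefore has
dimension $d$. The Hessian of $\mathcal E$ vanishes on it, so it is transverse to
the stable manifold, on whose tangent space the Hessian is positive definite.
Thus $\omega_G[B]=\pm1$, and we orient $B$ accordingly.
\end{proof}

\section{Controlled deformations}

Let $j\geq2$ be the least integer with $\pi_j(M)\neq0$, and let $D$ be the closed
disc of dimension $j-1$. Represent a non-zero element of $\pi_j(M)$ by a smooth
map $\varphi\colon D\times[0,1]\to M$ which is constant on the boundary. Lift the
loops $\varphi(x,\cdot)$ horizontally, starting at one fixed point of $Q$, and
give them the period $\tau=\eps/4$. We obtain a smooth map
$$
f\colon D\to Z .
$$
For $x\in\partial D$, the path $f(x)$ is constant, $h(f(x))=1$ and
$N(f(x))=\eps/4$.

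\begin{dfn}
Let $\lambda$, $\ell$ and $B$ be as in Section~5, and put
$\nu=c_b^{-1}\dot c_b$. A \emph{controlled deformation} is a continuous map
$$
(z,\kappa)\colon[0,\ell]\times D\times B\to Z\times I
$$
such that $z(s,x,b)=f(x)$ whenever $s=0$ or $x\in\partial D$. We require the
$s$-derivatives $z'$, $\kappa'$ to exist and to be continuous on each
$[s_i,s_{i+1}]\times D\times B$. The \emph{gain} is the function on $D\times B$
given by
$$
\mathcal G=-\int_0^\ell\Big(\eta_{\kappa,\nu}(z')+\tau\kappa'
+\tfrac12|\theta(z')|^2\Big)\,ds .
$$
\end{dfn}

The essential point of the following estimate is that its constant does not
depend on $\ell$.

\begin{prop}\label{prop:key}
For each $\lambda_0>0$ there is a constant $C$, depending only on $L$, $\sigma$,
$I$, $\eps$, $f$ and $\lambda_0$, with the following property. For every
controlled deformation with $|\lambda|\leq\lambda_0$ there is $(x,b)\in D\times B$
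such that
$$
\tfrac34\eps<N(z(\ell,x,b))<\eps\qquad\text{and}\qquad\mathcal G(x,b)\leq C .
$$
\end{prop}

\begin{proof}
Put $\mathcal X=D\times B$ and write $z_\ell=z(\ell,\cdot,\cdot)$. The open sets
$$
U=\{N(z_\ell)<\eps\},\qquad V=\{N(z_\ell)>\tfrac34\eps\}
$$
cover $\mathcal X$, and $\partial\mathcal X\subset U$. Fix $x_0\in\partial D$.
Below, $C_1,C_2,\dots$ depend only on the data listed in the statement.

\medskip\noindent\emph{Step 1: the magnetic flux.}
Join $f(x_0)$ to $z_\ell(x,b)$ in $Z$, first by $t\mapsto f(x_0+t(x-x_0))$ and
then by $s\mapsto z(s,x,b)$. The projected loops sweep out a disc in $M$, and the
integral of $\varsigma$ along this path is the integral of $\sigma$ over the
disc. For $(x,b)\in U$ we close the disc up by the geodesic cone on the final
loop. The integral of $\sigma$ over the resulting sphere is continuous on $U$ and
takes countably many values, so it is locally constant.

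Let $U_0$ be the open and closed subset of $U$ where this integral vanishes. It
contains $\{x_0\}\times B$, and on it $|\int_0^\ell\varsigma(z')\,ds|\leq C_1$.
The action $A_k$ is bounded on $f(D)$ and on $\{N\leq\eps\}$, and
$\partial A_k/\partial k=\tau$. Hence
\begin{equation}\label{eq:flux}
\Big|\int_0^\ell\big((dA_\kappa+\varsigma)(z')+\tau\kappa'\big)\,ds\Big|\leq C_2
\qquad\text{on }U_0 .
\end{equation}

\medskip\noindent\emph{Step 2: a family of paths in $G$.}
For $(x,b)\in U_0$ let $w(x,b)$ be the concatenation of the three paths
\begin{align*}
t&\mapsto h\big(f(x_0+t(x-x_0))\big)^{-1}, &&0\leq t\leq1,\\
s&\mapsto c_b(s)\,h(z(s,x,b))^{-1}, &&0\leq s\leq\ell,\\
t&\mapsto \exp(\ell\lambda)\exp\big(-(1-t)\log h(z_\ell(x,b))\big), &&0\leq t\leq1 .
\end{align*}
It runs from $1$ to $\exp\ell\lambda$ in time $\ell+2$. The first and last pieces
have bounded energy. By bi-invariance, the speed of the middle piece is
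$|\nu-\theta(z')|$, and $|\nu|=|\lambda|$. Using (\ref{eq:flux}) and the
definition of the gain, we get
\begin{align*}
\mathcal E(w)&\leq C_3+\tfrac12\ell|\lambda|^2
+\int_0^\ell\Big(\tfrac12|\theta(z')|^2-\pai{\nu}{\theta(z')}\Big)\,ds\\
&\leq\tfrac12\ell|\lambda|^2-\mathcal G+C_4 .
\end{align*}
Put $C=C_4+\lambda_0^2$, and suppose, contrary to the claim, that $\mathcal G>C$
on $U\cap V$. Then on $U_0\cap V$
$$
\mathcal E(w)<\Big(\frac{\ell}{2}-1\Big)|\lambda|^2
\leq\frac{\ell}{\ell+2}\cdot\frac{\ell|\lambda|^2}{2}.
$$
After linear reparametrisation to $[0,\ell]$, we thus have a continuous map
$w\colon U_0\to\Omega$ which takes $U_0\cap V$ into
$\{\mathcal E<\frac12\ell|\lambda|^2\}$. On $\{x_0\}\times B$ it is homotopic to
$b\mapsto c_b$.

Consider the class in $H^d(U;\Z)$ which equals $w^*\omega_G$ on $U_0$ and zero on
$U\setminus U_0$. By Proposition~\ref{prop:BS} it vanishes on $U\cap V$. It
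therefore comes from a class
$$
\tilde\omega_G\in H^d(U,U\cap V;\Z)\cong H^d(\mathcal X,V;\Z).
$$
The image of $\tilde\omega_G$ in $H^d(\mathcal X;\Z)$ takes the value $1$ on
$\{x_0\}\times B$.

\medskip\noindent\emph{Step 3: a family of loops in $M$.}
Let $\tilde M$ be the universal cover of $M$ and $\Lambda$ its free loop space.
Let $\Lambda^0$ be the set of loops which stay within the convexity radius of $M$
from their initial point. It deformation retracts onto the constant loops. A lift
of $\varphi$ defines a map $\bar f\colon D\to\Lambda$ which sends $\partial D$ to
one constant loop, and hence a class $\upsilon\in H_{j-1}(\Lambda)$.

The evaluation map $\Lambda\times S^1\to\tilde M$ sends $\upsilon\times[S^1]$, up
to sign, to the class of the lifted sphere. This class is non-zero by the
Hurewicz theorem, so $\upsilon\neq0$. Evaluation at $0\in S^1$ retracts $\Lambda$
onto the constant loops and annihilates $\upsilon$. Consequently the image
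$\bar\upsilon$ of $\upsilon$ in $\Pi=H_{j-1}(\Lambda,\Lambda^0)$ is non-zero. By
the universal coefficient theorem there is
$\omega_M\in H^{j-1}(\Lambda,\Lambda^0;\Pi)$ with
$\omega_M(\bar\upsilon)=\bar\upsilon$.

Project the deformation $z$ to $M$ and lift it to $\tilde M$, starting from
$\bar f$. At time $\ell$ we obtain a map
$F\colon(\mathcal X,U)\to(\Lambda,\Lambda^0)$. It is homotopic to
$\bar f\circ\mathrm{pr}_D$ relative to $\partial\mathcal X$.

\medskip\noindent\emph{Step 4: the contradiction.}
The product $\tilde\omega_G\smile F^*\omega_M$ lies in
$H^{d+j-1}(\mathcal X,U\cup V;\Pi)$, which is zero because $U\cup V=\mathcal X$.
Its image in $H^{d+j-1}(\mathcal X,\partial\mathcal X;\Pi)$, however, is the
product of a class with value $1$ on $B$ and of
$\mathrm{pr}_D^*\bar f^*\omega_M$. On the fundamental class of $D\times B$ it
therefore takes the value $\pm\bar\upsilon\neq0$.
\end{proof}

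\section{Periodic solutions for almost every energy}

Controlled deformations will be produced by a feedback law, which plays the part
of a pseudo-gradient. Put $\tau_0=\eps/(2+2u_0)$, and note that
$\tau_0<\eps/4$.

\begin{prop}\label{prop:feedback}
Let $\mathcal Z_0\subset\mathcal Z$ be closed subsets of
$\{N\geq\eps/2\}\times I\times\g$, and let $0<\delta<1$. Suppose that
$\|\eta_{k,n}(z)\|>\delta$ on $\mathcal Z$. Suppose also that at each point of
$\mathcal Z_0$ some vector $Y$ with $\|Y\|\leq1$ satisfies
$\eta_{k,n}(Y)<-\delta$ and $dN(Y)<0$. Then there is a locally Lipschitz map
$(z,k,n)\mapsto Y\in T_zZ$, defined near $\mathcal Z$, such that at points of
$\mathcal Z$:
\begin{enumerate}
\item $\|Y\|<2$ and $\eta_{k,n}(Y)<-\delta$;
\item $dN(Y)<0$ if the point lies in $\mathcal Z_0$;
\item $d\tau(Y)>0$ if $\tau\leq\tau_0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\tau\leq\tau_0$ and $N\geq\eps/2$, then $u\geq u_0$, and $Y=\partial_\tau$
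satisfies all three conditions by (\ref{eq:fast}). At the other points a suitable
vector exists by hypothesis. The conditions are open and convex in $Y$, and each
is imposed on a closed set. So we can extend these vectors locally and patch them
with a locally Lipschitz partition of unity.
\end{proof}

Let $\Theta\geq1$ be a bound for $|\theta(Y)|$, and put $\eps_1=\delta/\Theta^2$.
If $z'=\eps_1\chi Y$ with $0\leq\chi\leq1$, then
\begin{equation}\label{eq:rate}
-\eta_{k,n}(z')-\tfrac12|\theta(z')|^2\geq\tfrac12\eps_1\delta\chi .
\end{equation}
We also fix a smooth function $\psi\colon\R\to[0,1]$ which vanishes on
$(-\infty,\eps/2]$ and equals $1$ on $[3\eps/4,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
Let $C$ be the constant of Proposition~\ref{prop:key} for $\lambda_0=1+|n|$,
$n\in O$. Let $T>0$. Let $P$ be a non-empty compact subset of the interior of $I$
such that $\eta_{k,n}$ has no zero with $\tau\leq T+1$ for $k\in P$ and $n\in O$.
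We claim that its Lebesgue measure satisfies
\begin{equation}\label{eq:measure}
T\,|P|\leq C .
\end{equation}

By Proposition~\ref{prop:PS} there are $\delta>0$, a compact neighbourhood
$P'\subset I$ of $P$, and a compact invariant neighbourhood
$\mathcal W'\subset\mathcal W$ of $O$, such that $\|\eta_{k,n}(z)\|>\delta$ on
$$
\mathcal Z=\{N\geq\eps/2,\ \tau\leq T+1\}\times P'\times\mathcal W'.
$$
We may take $\delta<\min(1,c\eps/2)$. By Proposition~\ref{prop:short} we can then
apply Proposition~\ref{prop:feedback} with
$\mathcal Z_0=\mathcal Z\cap\{N\leq\eps\}$. Choose a generic
$\lambda\in\mathcal W'$ with $|\lambda|\leq\lambda_0$. Then choose an admissible
$\ell$ so large that
\begin{equation}\label{eq:ell}
\tfrac12\eps_1\delta\,(\ell-|I|)>C .
\end{equation}

Let $\chi(\tau,k)\in[0,1]$ be a smooth function which equals $1$ on
$(0,T]\times P$ and is supported in $\{\tau<T+1\}\times\mathrm{int}\,P'$. Let
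$\psi_1\colon I\to[0,1]$ be smooth, equal to $1$ for $k\geq\min P$ and to $0$ near
$\min I$. For $(x,b)\in D\times B$ we solve
\begin{align*}
z'&=\eps_1\,\psi(N(z))\,\chi(\tau,\kappa)\,Y(z,\kappa,\nu), & z(0)&=f(x),\\
\kappa'&=-(1-\chi(\tau,\kappa))\,\psi_1(\kappa), & \kappa(0)&=\max I .
\end{align*}
Thus we descend in $z$ where we can, and lower the energy where we cannot.

The right-hand sides are bounded and locally Lipschitz, and $\tau$ cannot drop
below $\tau_0$. So the solutions exist on $[0,\ell]$ and depend continuously on
$(x,b)$. For $x\in\partial D$ we have $z'=0$. This is therefore a controlled
deformation, and by (\ref{eq:rate})
$$
\mathcal G\geq\int_0^\ell\Big(\tfrac12\eps_1\delta\,\psi\chi+\tau|\kappa'|\Big)\,ds .
$$

Take the point $(x,b)$ given by Proposition~\ref{prop:key}. The function $N$ does
not increase along a solution while $N\leq\eps$, and $N>3\eps/4$ at the final
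time. Hence $N>3\eps/4$, and so $\psi=1$, throughout.

If $\kappa(\ell)\geq\min P$, then $\psi_1=1$ throughout and
$\int(1-\chi)\,ds\leq|I|$. By (\ref{eq:ell}) this gives $\mathcal G>C$, which is
false. So $\kappa$ decreases through all of $P$. Whenever $\kappa\in P$ and
$\kappa'\neq0$, we have $\chi<1$ and hence $\tau>T$. It follows that
$$
C\geq\mathcal G\geq\int_0^\ell\tau|\kappa'|\,ds\geq T\,|P| ,
$$
which is (\ref{eq:measure}).

Consider now the set of $k\in I$ for which no $\eta_{k,n}$, $n\in O$, has a zero
with $\tau\leq T+1$. It is open in $I$ by Propositions~\ref{prop:PS}
and~\ref{prop:short}, so its measure is at most $C/T$. By
Proposition~\ref{prop:zeros}, all other $k\in I$ carry a contractible periodic
solution of period at most $T+1$. Enlarging $C$, we obtain the second statement
of the theorem. The first follows by letting $T\to\infty$.
\end{proof}

\section{Periodic solutions for all large energies}

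At large energy the system is a small perturbation of a geodesic flow. A length
which is not that of a closed geodesic then confines the deformation, and there
is no need to vary the energy.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Write $H=\frac12|p|^2+\pai{p}{R}+\Phi$, where $R$ is an invariant vector field
and $\Phi$ an invariant function. We use the metric defined by the first term as
our metric on $Q$. Put $\beta=(2k)^{-1/2}$. If $(q(t),p(t))$ is a solution with
energy $k$, then $(q(\beta t),\beta p(\beta t))$ is a solution with energy
$\frac12$ of the system with data
$$
L_\beta=\tfrac12|v-\beta R|^2-\beta^2\Phi,\qquad\beta\sigma,\qquad\beta O ,
$$
and conversely. We take $I=\{\frac12\}$ and write $\eta^\beta_n$ for the action
forms of this system. One constant $u_0$ serves in (\ref{eq:fast}) for all
$0\leq\beta\leq1$.

For $\beta=0$ we have $\eta^0_0=\frac12dN$. Choose $\eps$ by applying
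Proposition~\ref{prop:short} to this system, small enough for the three
conditions at the end of Section~4 to hold for all $\beta\leq1$. This fixes $f$.

By Proposition~\ref{prop:zeros}, the critical points of $N$ are horizontal lifts
of closed geodesics of $M$, and the critical value is twice the length. These
lengths form a set of measure zero, by Sard's theorem applied to the
finite-dimensional manifolds of broken geodesic loops. Choose a regular value
$N_1>\max(\eps,\max N\circ f)$ of $N$. By Propositions~\ref{prop:PS}
and~\ref{prop:short} there is $\delta_0>0$ such that $\|dN\|\geq4\delta_0$ on
$$
\Sigma=\{\eps/2\leq N\leq\eps\}\cup\{N=N_1\}.
$$

The action of $L_\beta$ differs from $N/2$ by
$$
-\beta\int_0^1\pai{R}{\dot\gamma}\,dt
+\beta^2\tau\int_0^1\big(\tfrac12|R|^2-\Phi\big)\,dt .
$$
On $\{N\leq N_1\}$ both $\tau$ and $\|\dot\gamma\|_{L^2}$ are bounded. There we
consequently have
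$$
\|\eta^\beta_n-\tfrac12dN\|\leq\mathrm{const}\cdot(\beta+|n|).
$$
Fix any $\beta>0$ so small that this is less than $\delta_0$ for all $n$ near
$\beta O$. At points of $\Sigma$, the unit vector $Y=-\nabla N/\|\nabla N\|$ then
satisfies $\eta^\beta_n(Y)<-\delta_0$ and $dN(Y)<0$.

Suppose that no $\eta^\beta_n$ with $n\in\beta O$ has a zero in $\{N\leq N_1\}$.
By Proposition~\ref{prop:PS} there are $0<\delta<\min(1,\delta_0)$ and a compact
invariant neighbourhood $\mathcal W'$ of $\beta O$ for which
Proposition~\ref{prop:feedback} applies with
$$
\mathcal Z=\{\eps/2\leq N\leq N_1\}\times I\times\mathcal W',\qquad
\mathcal Z_0=\Sigma\times I\times\mathcal W'.
$$
Take a generic $\lambda\in\mathcal W'$ and solve
$$
z'=\eps_1\psi(N(z))\,Y(z,\tfrac12,\nu),\qquad z(0)=f(x),\qquad\kappa=\tfrac12 .
$$
The solutions remain in $\{N\leq N_1,\ \tau\geq\tau_0\}$, so they define a
controlled deformation for every admissible $\ell$. As before, a solution which
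ends with $N>3\eps/4$ has $\psi=1$ throughout. By (\ref{eq:rate}) its gain is at
least $\frac12\eps_1\delta\ell$. For large $\ell$ this contradicts
Proposition~\ref{prop:key}, applied to $L_\beta$ and $\beta\sigma$.

Hence there is a zero with $\tau\leq N\leq N_1$. It gives a contractible periodic
solution of the original system with energy $k$ and period
$\beta\tau\leq N_1(2k)^{-1/2}$.
\end{proof}

\section{Examples}

\paragraph{Systems with symmetry}
Let a compact Lie group $G$ act freely on a closed connected manifold $Q$. Every
leaf of the dual of $E=TQ/G$ has compact charge. A periodic solution on such a
leaf lifts to a relative periodic orbit, that is, to a solution with
$p(t+\tau)=p(t)g$ for some $g\in G$. Translating by $G$, we can move its momentum
to any point of the coadjoint orbit. Our theorems thus have the following
consequence.

\begin{cor}
Suppose that $Q/G$ is not aspherical. Let $L$ be an invariant Tonelli Lagrangian
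on $TQ$, and let $\mu\in\g^*$ be arbitrary. Then there are relative periodic
orbits with momentum $\mu$, other than relative equilibria, for almost every
energy
$$
k>\max_{q\in Q}\ \min\{H(p)\mid p\in T^*_qQ,\ J(p)=\mu\}.
$$
If $L$ is of mechanical type, they exist for all sufficiently large energies.
\end{cor}

When $L$ is kinetic minus potential energy, the threshold is the maximum of the
amended potential.

\paragraph{Coupled rigid bodies}
For two rigid bodies connected by a ball joint, we have $Q=SO(3)\times SO(3)$ in
the centre of mass frame. The group $SO(3)$ acts diagonally, and $M=SO(3)$ is not
aspherical. For every total angular momentum and every sufficiently large energy,
there is therefore a motion which is periodic up to a rotation and in which the
shape is not constant. No symmetry of the bodies is needed, and an interaction
potential is allowed.

\paragraph{Wong's equations}
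Consider a connection with curvature $F$ on a principal bundle with compact
structure group over a closed Riemannian manifold $M$. The Kaluza--Klein
Lagrangian on the Atiyah algebroid gives Wong's equations
$$
\nabla_t\dot x=\pai{\mu}{F(\cdot,\dot x)}^\sharp,\qquad\nabla_t\mu=0 ,
$$
where $\mu(t)$ is a section of the coadjoint bundle along $x(t)$. Here
$H=\frac12|\dot x|^2+\frac12|\mu|^2$ and $e(S)=\frac12|\mu|^2$. If $M$ is not
aspherical, then for each coadjoint orbit there are solutions in which both
position and charge are periodic. They exist for almost every speed, and for
every sufficiently large speed.

\paragraph{Non-integrable algebroids}
A closed 2-form on $S^2\times S^2$ with incommensurable periods defines a
non-integrable Lie algebroid structure on $TM\oplus\R$ \cite{CF}. Its fibre
product over $TM$ with the Atiyah algebroid of an $SU(2)$-bundle is again
non-integrable, and its isotropy algebra is $\R\oplus\mathfrak{su}(2)$. All leaves
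of its dual have compact charge. The theorems apply to each of them, although the
algebroid is not the quotient of a tangent bundle by a principal action.

\section{Final comments}

The hypothesis on $M$ cannot be dropped, since a flat torus has no contractible
closed geodesics. If non-contractible solutions are admitted, one may still hope
for existence at almost every energy over an aspherical base. We have not proved
this, and we have not treated energies $k\leq e(S)$. Whether the exceptional set
in Theorem~\ref{thm:ae} is empty is already raised as an open problem, for
magnetic systems, in \cite{AB}.

Affine bundles have entered here only through the Poisson submanifold
$\tilde\zeta+F^*$ of Section~3. The affine algebroids of \cite{MMS} also describe
time-dependent systems, for which one would ask for solutions with the period of
the forcing. The action forms and the gain make sense in that setting. There is,
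however, no energy parameter to vary, so the argument of Section~7 would need a
replacement.

\end{document}
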